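\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\newcommand{\mbA}{\mathbf{A}}
\newcommand{\mbB}{\mathbf{B}}
\newcommand{\mbC}{\mathbf{C}}
\newcommand{\mbM}{\mathbf{M}}
\newcommand{\mbQ}{\mathbf{Q}}
\newcommand{\mbX}{\mathbf{X}}
\newcommand{\mbY}{\mathbf{Y}}
\newcommand{\mba}{\mathbf{a}}
\newcommand{\mbb}{\mathbf{b}}
\newcommand{\code}{\mathbf{f},\mathbf{g},\mathbf{d}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The $\epsilon$-Approximate Recovery Threshold of MatDot Codes Follows from Rolle's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
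\maketitle

\begin{abstract}
We revisit approximate coded matrix multiplication with workers that each hold a $1/m$ fraction of both inputs. Jeong, Devulapalli, Cadambe and Calmon showed that any $m$ workers suffice for any entrywise error $\epsilon>0$. We prove this with the Cauchy--Schwarz inequality and Rolle's theorem alone. The proof covers their evaluation points and decoders, and it allows a larger interval of points. We also shorten their converse and correct its range. For inputs of Frobenius norm at most $\eta$, the converse was stated for all $\epsilon<\eta^2$. We prove it on that range for the MatDot partition, and show by a counterexample that this range is false for every other partition. For a partition into $p$ block rows, the converse holds when $\epsilon<\eta^2/\sqrt{p}$. If the norm bound is instead placed on individual rows and columns, the theorem holds on the whole stated range for all partitions.
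\end{abstract}

\section{Introduction}

Coded computing protects a distributed computation against slow or failed workers by giving them redundant, encoded tasks. The usual figure of merit is the recovery threshold, the number of responses that guarantees successful decoding. For a matrix product $\mbA\mbB$ with a $1/m$ fraction of each factor stored per worker, MatDot codes \cite{matdot} attain the threshold $2m-1$. This is optimal for exact recovery with linear codes \cite{entangled}.

Jeong, Devulapalli, Cadambe and Calmon \cite{jeong} discovered that the threshold drops to $m$ once an arbitrarily small error is permitted. Their code is a MatDot code whose evaluation points all lie near zero. The difficulty in the analysis is that interpolation at such points is badly conditioned. The high-order terms that the decoder neglects are small, but the decoding weights are large, and the two effects must be compared. In this paper we show that the weights never have to be computed.

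\subsection{Summary of Results}

Our main contribution is a short proof of the achievability part of the main theorem of \cite{jeong} (Theorem~2 there).\footnote{All statements and numbers cited from \cite{jeong} refer to its arXiv version.} The difference between the true product polynomial and the decoded one has $m$ zeros near the origin, so its $(m-1)$-th derivative also has a zero there. Written out, this one equation bounds the decoding error by a geometric series. It shows that any distinct points of magnitude at most $\epsilon/(m(\eta^2+\epsilon))$ will do, where $\eta$ bounds the norms of the inputs.

The converse part cannot be proved exactly as printed, because it is partly false. It asserts that $m$ workers are necessary for all $\epsilon<\eta^2$, however the inputs are split into blocks. In fact, one worker suffices when $\epsilon\ge\eta^2\sqrt{1-1/m}$. We give a one-paragraph proof that $m$ workers are necessary when $\epsilon<\eta^2/\sqrt p$, where $p$ is the number of block rows of $\mbA$. This is the printed range when $p=1$, and we show that $p=1$ is the only partition for which the printed range is correct. The same paragraph gives the printed range for all partitions under a different normalization of the inputs, one for which our achievability proof is also valid.

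\subsection{Related Work}

Reference \cite{jeong} proves achievability twice. The first proof (Appendix~B there) builds a basis of the null space of a Vandermonde matrix from elementary symmetric polynomials, bounds those polynomials, and controls the coordinates of a null vector by a recursion. The second (Appendix~D there) is the simplest earlier proof we know. It takes the last row of the inverse Vandermonde matrix from an explicit formula, applies a cited identity \cite{cornelius} to express the error through complete homogeneous symmetric polynomials, and then bounds these. We keep the code, the decoders and the elementary coefficient bound of \cite{jeong}, which we reprove. Rolle's theorem replaces all the work with Vandermonde matrices and symmetric polynomials. Our converse keeps the null vector and the sign flip of \cite[Appendix~C]{jeong}. A different choice of inputs removes the Kronecker product and trace computations used there, along with their auxiliary lemma.

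The way we use Rolle's theorem is classical. It is the standard proof of the mean value theorem for divided differences; see \cite{deboor} for a survey of that subject. Saving multiplications by means of a small parameter goes back to the approximate bilinear algorithms of \cite{bini}.

Among later works, Wang, Jia and Jafar \cite{wang} give an order-of-magnitude analysis of approximate MatDot codes, which indicates that the workers need about $m$ times as many digits as the output. Kiani and Draper \cite{kiani} extend the codes to several successive levels of accuracy. Like the theorem of \cite{jeong}, our results assume exact real arithmetic.

\section{System Model and Problem Statement}\label{sec:model}

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$, and $A[i,j]$ for an entry of a matrix $\mbA$. The Frobenius norm is $\|\cdot\|_F$. The symbol $\|\cdot\|_2$ is the Euclidean norm of a vector or the spectral norm of a matrix. For a real polynomial $h$, the coefficient of $x^k$ is $h_k$, and $\|h\|_2$ is the norm of the coefficient vector.

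\subsection{System Model}\label{subsec:model}

The model is that of \cite{jeong}. There are a master and $P\ge m$ workers. We assume that $m$ divides $n$, and that $m\ge2$, since the case $m=1$ needs no coding. The master wants $\mbC=\mbA\mbB$, where $\mbA,\mbB\in\bbR^{n\times n}$ satisfy
\begin{equation}\label{eq:frob}
\|\mbA\|_F\le\eta,\qquad \|\mbB\|_F\le\eta .
\end{equation}
A code first chooses a \emph{partition} $(p,q)$ with $pq=m$. It cuts $\mbA$ into a $p\times q$ grid of equal blocks $\mbA_{s,t}$, and $\mbB$ into a $q\times p$ grid of equal blocks $\mbB_{t,s}$. For $p=1$ we call the blocks $\mbA_1,\dots,\mbA_m$ and $\mbB_1,\dots,\mbB_m$. Worker $w$ is given two linear combinations with fixed real coefficients,
\begin{equation}\label{eq:enc}
f_w(\mbA)=\sum_{s,t}\alpha_{w,s,t}\,\mbA_{s,t},\qquad
g_w(\mbB)=\sum_{s,t}\beta_{w,t,s}\,\mbB_{t,s},
\end{equation}
and returns $f_w(\mbA)g_w(\mbB)$. When the workers in $\calS\subseteq[P]$ respond, the master applies a function $d_\calS$, possibly nonlinear, to their outputs and obtains an estimate $\widehat{\mbC}_\calS$. We denote the whole code by $(\code)$.

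Where we say so explicitly, we replace \eqref{eq:frob} by the weaker constraint
\begin{equation}\label{eq:rowcol}
\text{every row of $\mbA$ and every column of $\mbB$ has Euclidean norm at most $\eta$.}
\end{equation}

\subsection{Approximate Recovery Threshold}

The threshold $K(m,\epsilon,\code)$ is the least $K$ such that
\[
\big|\widehat C_\calS[i,j]-C[i,j]\big|\le\epsilon\qquad(i,j\in[n])
\]
for all admissible inputs and all $\calS$ with $|\calS|\ge K$. Its minimum over all codes, with all partitions allowed, is $K^*(m,\epsilon)$. When $\epsilon\ge\eta^2$, the zero matrix is already an acceptable estimate, so lower bounds concern only $\epsilon<\eta^2$.

\subsection{Summary of Main Result}

The following is \cite[Theorem~2]{jeong}, with achievability strengthened and the range of the converse corrected.

\begin{mdframed}
\begin{theorem}\label{thm:main}
In the model of Section~\ref{subsec:model},
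\[
K^*(m,\epsilon)=m\qquad\text{for }0<\epsilon<\eta^2/\sqrt m .
\]
The same holds for all $0<\epsilon<\eta^2$ if the codes are restricted to $p=1$, or if \eqref{eq:frob} is replaced by \eqref{eq:rowcol}.

\textbf{(Achievability -- Theorem~\ref{thm:ach})}

For every $\epsilon>0$, an $\epsilon$-approximate MatDot code decodes to within $\epsilon$ from any $m$ workers.

\textbf{(Converse -- Theorem~\ref{thm:con})}

A code with partition $(p,q)$ has threshold at least $m$ if $\epsilon<\eta^2/\sqrt p$. Under \eqref{eq:rowcol}, it has threshold at least $m$ if $\epsilon<\eta^2$.
\end{theorem}
\end{mdframed}

In particular, the threshold of an $\epsilon$-approximate MatDot code is exactly $m$ whenever $0<\epsilon<\eta^2$. Proposition~\ref{prop:counter} shows that a correction to the converse is unavoidable.

\section{Theoretical Characterization of $K^*(m,\epsilon)$}

We first describe the codes and state achievability. We then state the converse and the counterexample that limits its range.

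\subsection{Approximate MatDot Codes}

\begin{construction}[MatDot codes \cite{matdot}]\label{const:matdot}
Take $p=1$ and distinct real numbers $\lambda_1,\dots,\lambda_P$. Worker $w$ is given the values at $x=\lambda_w$ of
\[
p_\mbA(x)=\sum_{s=1}^m\mbA_s x^{s-1},\qquad p_\mbB(x)=\sum_{t=1}^m\mbB_t x^{m-t}.
\]
\end{construction}

Entries are decoded separately. Fix $(i,j)$, and let $c(x)$ be the $(i,j)$-th entry of $p_\mbA(x)p_\mbB(x)$. This polynomial has degree at most $2m-2$, and worker $w$ reports $c(\lambda_w)$. Since $\mbC=\sum_s\mbA_s\mbB_s$, the number to be recovered is $C[i,j]=c_{m-1}$.

\begin{construction}[$\epsilon$-approximate MatDot codes, after \cite{jeong}]\label{const:approx}
In Construction~\ref{const:matdot}, choose the points so that
\begin{equation}\label{eq:radius}
|\lambda_w|\le\frac{\epsilon}{m(\eta^2+\epsilon)},\qquad w\in[P].
\end{equation}
To decode, interpolate $m$ of the received values $c(\lambda_w)$ by a polynomial $r$ of degree less than $m$, and output $r_{m-1}$.
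\end{construction}

Put $R=\eta^2\sqrt{2m-1}$. The condition imposed in \cite[Construction~2]{jeong} is
\begin{equation}\label{eq:old}
0<\epsilon<\min(2,3R),\qquad |\lambda_w|<\frac{\epsilon}{6R(m-1)m}.
\end{equation}
It implies \eqref{eq:radius}, because $\eta^2+\epsilon<4R$. The interpolation decoder above is the one in \cite[Appendix~D]{jeong}. Appendix~B of that paper uses a \emph{minimum-norm decoder} instead. Among the polynomials of degree at most $2m-2$ that match all received values, it picks the $r$ with the least $\|r\|_2$. It declares failure if $\|r\|_2>R$, and outputs $r_{m-1}$ otherwise.

\begin{theorem}\label{thm:ach}
For every $\epsilon>0$, the codes of Construction~\ref{const:approx} satisfy
\[
K(m,\epsilon,\code)\le m
\]
under \eqref{eq:rowcol}, and hence under \eqref{eq:frob}. If \eqref{eq:old} holds, the same is true with the minimum-norm decoder.
\end{theorem}

\begin{remark}
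As $\epsilon/\eta^2\to0$, the radius in \eqref{eq:radius} is asymptotically the largest that works for all choices of points with the interpolation decoder. Indeed, suppose the only nonzero input entries are $A_2[1,1]=B_1[1,1]=\eta$, and take $i=j=1$ and $|\calS|=m$. Then $c(x)=\eta^2x^m$ and $c(x)-r(x)=\eta^2\prod_{w\in\calS}(x-\lambda_w)$, so the error is $\eta^2|\sum_{w\in\calS}\lambda_w|$.
\end{remark}

The proof of Theorem~\ref{thm:ach} is in Appendix~\ref{app:ach}. We first describe its idea.

\subsection{The insight behind the proof}

The master wants a derivative of $c$ at the origin, namely $c^{(m-1)}(0)/(m-1)!$. The interpolant $r$ agrees with $c$ at $m$ points, so their $(m-1)$-th derivatives agree at some $\xi$ between those points. That derivative of $r$ is constant, and therefore
\[
r_{m-1}=\frac{c^{(m-1)}(\xi)}{(m-1)!}.
\]
Thus the decoder computes the right derivative exactly, at a slightly wrong point. The error is controlled by the distance from $\xi$ to the origin. The gaps between the evaluation points, which make the decoding weights large, play no role.

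\subsection{Converse}

Any $m-1$ workers are unable to tell some nonzero $\mbA$ from $-\mbA$. This gives the lower bound.

\begin{theorem}\label{thm:con}
Every code with partition $(p,q)$ satisfies
\[
K(m,\epsilon,\code)\ge m\qquad\text{for }0<\epsilon<\eta^2/\sqrt p .
\]
If \eqref{eq:frob} is replaced by \eqref{eq:rowcol}, this holds for $0<\epsilon<\eta^2$.
\end{theorem}

The proof is in Appendix~\ref{app:con}. Theorem~4 of \cite{jeong} claims the range $\epsilon<\eta^2$ under \eqref{eq:frob} for all partitions. The next statement, proved in Appendix~\ref{app:counter}, refutes this for each $p\ge2$. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:counter}
Let $p\ge2$ and $\epsilon>\eta^2\sqrt{1-1/p}$. Under \eqref{eq:frob}, some code with partition $(p,q)$ has threshold at most $q=m/p$. Moreover, $K^*(m,\epsilon)\le1$ whenever $\epsilon\ge\eta^2\sqrt{1-1/m}$.
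\end{proposition}

The range in Theorem~\ref{thm:con} is therefore best possible for $p=2$, as it is for $p=1$.

\begin{remark}\label{rem:gap}
The argument in \cite[Appendix~C]{jeong} uses an input $\mbQ\otimes\bar\mbA$ with $\|\mbQ\|_2=1$ and $\|\bar\mbA\|_F=\eta$. Its Frobenius norm is $\eta\|\mbQ\|_F$, which violates \eqref{eq:frob} unless $\mbQ$ has rank one. The argument also bounds the Frobenius norm of the error rather than its largest entry. What it establishes is that $m-1$ workers incur Frobenius error at least $\eta^2$ on some inputs of spectral norm $\eta$. Appendix~\ref{app:con} recovers this statement too.
\end{remark}

\section{Discussion and Future Work}

The threshold $m$ rests on two elementary facts. A polynomial with $m$ zeros in a short interval has a zero of its $(m-1)$-th derivative there, and $m-1$ homogeneous linear equations in $m$ unknowns have a nonzero solution. Under the row and column constraint \eqref{eq:rowcol}, these facts determine $K^*(m,\epsilon)$ for all $0<\epsilon<\eta^2$.

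Under the Frobenius constraint, the value of $\epsilon$ at which $K^*(m,\epsilon)$ falls below $m$ lies between $\eta^2/\sqrt m$ and $\eta^2\sqrt{1-1/p_0}$, where $p_0$ is the least prime factor of $m$. The two bounds agree for $m=2$. We have not determined this value for larger $m$, and we do not know whether it stays above a fixed multiple of $\eta^2$.

\appendices

\section{Proof of Theorem~\ref{thm:ach}}\label{app:ach}

\begin{proof}
Let $\mba_s$ be the $i$-th row of $\mbA_s$, and let $\mbb_t$ be the $j$-th column of $\mbB_t$. Then $c_k=\sum_{s-t=k-m+1}\mba_s\mbb_t$. Each $s$ and each $t$ occurs at most once in this sum, so Cauchy--Schwarz and \eqref{eq:rowcol} give $|c_k|\le\eta^2$ for all $k$.

Let $\delta=\max_w|\lambda_w|$ and $h=c-r$. The decoding error is $|h_{m-1}|$, and $h$ has at least $m$ distinct zeros in $[-\delta,\delta]$. Applying Rolle's theorem $m-1$ times gives a point $\xi\in[-\delta,\delta]$ with
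\[
0=\frac{h^{(m-1)}(\xi)}{(m-1)!}=h_{m-1}+\sum_{l=1}^{m-1}\binom{m-1+l}{l}h_{m-1+l}\,\xi^l .
\]
Since $\binom{m-1+l}{l}=\frac m1\cdot\frac{m+1}2\cdots\frac{m-1+l}l\le m^l$, it follows that
\begin{equation}\label{eq:key}
|h_{m-1}|\le\Big(\max_{k\ge m}|h_k|\Big)\sum_{l=1}^{m-1}(m\delta)^l .
\end{equation}

For the interpolation decoder, $h_k=c_k$ when $k\ge m$. By \eqref{eq:radius}, the error is at most
\[
\eta^2\sum_{l\ge1}\Big(\frac{\epsilon}{\eta^2+\epsilon}\Big)^l=\epsilon .
\]

For the minimum-norm decoder, $c$ is itself a candidate, so $\|r\|_2\le\|c\|_2\le R$. Hence no failure is declared, and $|h_k|\le2R$ for all $k$. Under \eqref{eq:old} we have $m\delta<1$, so \eqref{eq:key} bounds the error by $2R(m-1)m\delta<\epsilon/3$.
\end{proof}

Inequality \eqref{eq:key} also covers the relaxed condition $\delta<\min\big(\epsilon/(\eta^2m(m-1)),\,1/m\big)$ of \cite[Remark~3]{jeong}, since it then bounds the interpolation error by $\eta^2(m-1)m\delta<\epsilon$.

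\section{Proof of Theorem~\ref{thm:con}}\label{app:con}

\begin{proof}
Let $|\calS|=m-1$. The equations $\sum_{s,t}\alpha_{w,s,t}\,z_{s,t}=0$ for $w\in\calS$ have $m$ unknowns, so they have a solution with $\sum_{s,t}z_{s,t}^2=\eta^2$. Put $z_{s,t}$ in the top left corner of the block $\mbA_{s,t}$, and zeros elsewhere. Then $\|\mbA\|_F=\eta$, and $f_w(\mbA)=\mathbf 0$ for all $w\in\calS$. At most $p$ rows of $\mbA$ are nonzero, so its longest row $\mba$ has norm $\rho\ge\eta/\sqrt p$. Let $\mbB$ have first column $(\eta/\rho)\,\mba^T$ and zeros elsewhere. Then $\|\mbB\|_F=\eta$, and one entry of $\mbA\mbB$ equals $\eta\rho$. On both inputs $(\mbA,\mbB)$ and $(-\mbA,\mbB)$, every worker in $\calS$ returns zero. The decoder thus gives the same estimate for $\eta\rho$ and $-\eta\rho$, and on one of the two inputs it errs by at least $\eta\rho\ge\eta^2/\sqrt p$. Under \eqref{eq:rowcol} we may also multiply $\mbA$ by $\eta/\rho$, which raises this lower bound to $\eta^2$.
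\end{proof}

For the statement in Remark~\ref{rem:gap}, rescale the same $\mbA$ so that $\|\mbA\|_2=\eta$, and take $\mbB=\mbA^T$. The products $\pm\mbA\mbA^T$ again receive the same estimate. On one of them the Frobenius error is at least $\|\mbA\mbA^T\|_F\ge\|\mbA\mbA^T\|_2=\eta^2$.

\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

\begin{proof}
Let $\mbA^{(1)},\dots,\mbA^{(p)}\in\bbR^{(n/p)\times n}$ be the block rows of $\mbA$, and let $\mbA'$ be their sum. Let $\mbB^{(1)},\dots,\mbB^{(p)}\in\bbR^{n\times(n/p)}$ be the block columns of $\mbB$, and let $\mbB'$ be their sum. We claim that every block $\mbA^{(s)}\mbB^{(t)}$ of $\mbC$ is entrywise within $\eta^2\sqrt{1-1/p}$ of the single matrix $\mbA'\mbB'/p$.

Permuting block rows and block columns, we may take $s=t=1$. Fix a position $(i,j)$ in the block. Let $\mbX\in\bbR^{p\times n}$ consist of the $i$-th rows of $\mbA^{(1)},\dots,\mbA^{(p)}$, and let $\mbY\in\bbR^{n\times p}$ consist of the $j$-th columns of $\mbB^{(1)},\dots,\mbB^{(p)}$. The $(i,j)$-th entry of $\mbA^{(1)}\mbB^{(1)}-\mbA'\mbB'/p$ is
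\[
\Tr(\mbM\mbX\mbY),\qquad\text{where }\ \mbM=\mathbf e_1\mathbf e_1^T-\tfrac1p\mathbf 1\mathbf 1^T .
\]
Here $\mathbf e_1\in\bbR^p$ is the first unit vector and $\mathbf 1$ is the all-ones vector. The matrix $\mbM$ is symmetric of rank at most two, with $\Tr\mbM=0$ and $\Tr(\mbM^2)=2-2/p$. Its nonzero eigenvalues are therefore $\pm\sqrt{1-1/p}$, and
\[
|\Tr(\mbM\mbX\mbY)|\le\|\mbM\|_2\,\|\mbX\|_F\,\|\mbY\|_F\le\eta^2\sqrt{1-1/p}.
\]
This proves the claim.

If $(p,q)=(m,1)$, give $\mbA'$ and $\mbB'$ to every worker. This encoding has the form \eqref{eq:enc}, and any one worker returns $\mbA'\mbB'$ exactly. Hence $K^*(m,\epsilon)\le1$ for $\epsilon\ge\eta^2\sqrt{1-1/m}$.

If $q\ge2$, apply Construction~\ref{const:approx} to $\mbA'$ and $\mbB'$, with $q$ in place of $m$ and $\sqrt p\,\eta$ in place of $\eta$. Their blocks are $\sum_s\mbA_{s,t}$ and $\sum_s\mbB_{t,s}$ for $t\in[q]$, so the encoding again has the form \eqref{eq:enc}. The proof of Theorem~\ref{thm:ach} does not use that the factors are square. Thus any $q$ workers yield $\mbA'\mbB'$ to any accuracy fixed in advance. By the claim, they yield $\mbC$ to within any given $\epsilon>\eta^2\sqrt{1-1/p}$.
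\end{proof}

\end{document}
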